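\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{PROP}[THE]{Proposition}
\newtheorem{LEM}[THE]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THE]{Definition}
\newtheorem{EX}[THE]{Example}

\begin{document}

\title{Hypercyclic composition operators\\ in Stein manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zaj\k{a}c's theorem describing the holomorphic self-maps $\varphi$ of a connected Stein manifold for which $C_\varphi:f\mapsto f\circ\varphi$ is hypercyclic, or hereditarily hypercyclic, with respect to a given sequence. The proof rescales one universal function and turns it into a holomorphic cut-off function.

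The same device shows that one form of the theorem holds on every manifold whose holomorphic functions separate points. We use that form to exhibit a hypercyclic $C_\varphi$ which is not hereditarily hypercyclic.
\end{abstract}

\section{Introduction}

Let $\varphi$ be a holomorphic self-map of a connected Stein manifold $\Omega$, with iterates $\varphi^{[n]}$. It acts on the space $\OO(\Omega)$ of holomorphic functions by $C_\varphi f=f\circ\varphi$. The question considered here is when this operator is hypercyclic, that is, when it has an orbit which is dense for locally uniform convergence.

The first example, a translation of $\CC$, is due to Birkhoff \cite{birkhoff}, and Grosse-Erdmann and Mortini \cite{gem} settled the question for planar domains. The general answer was found by Zaj\k{a}c \cite[Theorem 3.4]{zajac}: $C_\varphi$ is hypercyclic exactly when $\varphi$ is injective and every holomorphically convex compact set $K$ has an image $\varphi^{[n]}(K)$ which misses $K$ and forms with $K$ a holomorphically convex union. His theorem also covers hypercyclicity and hereditary hypercyclicity along any increasing sequence $(n_l)_l$, and it has a second form \cite[Theorem 3.5]{zajac} in terms of Runge domains and separating functions. Andrist and Wold \cite{aw} took this condition as the definition of a generalized translation. Kusakabe \cite[Section 4]{kusakabe} noted that the theorem extends, with the same proof, to automorphisms of Stein spaces. We know of no proof other than Zaj\k{a}c's.

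Nearly all the work in that proof goes into necessity, which rests on three auxiliary results. The first is Peris's theorem on commuting maps \cite[Proposition 1]{ge}, used to pass from one universal function to topological transitivity. The second is the description of Runge domains by holomorphic hulls, in a version of \cite[Theorem 4.3.3]{hormander} for manifolds. The third is a three-way equivalence on hulls of unions \cite[Lemma 2.9]{zajac}, proved by means of planar polynomial hulls and two applications of the Oka--Weil theorem.

In Section \ref{sect_general} we prove both forms of the theorem in full without quoting any of the three. Transitivity is unnecessary, because a small multiple $f$ of a universal function is already close to $0$ on $K$ and close to $1$ on some $L=\varphi^{[n]}(K)$. Applying a fixed cubic polynomial to $f$ repeatedly gives functions $e_k$ tending to $0$ on $K$ and to $1$ on $L$. These serve as cut-off functions: $(1-e_k)a+e_kb$ glues $a$ on $K$ to $b$ on $L$, and keeps the common value of $a$ and $b$ wherever they agree. This formula replaces the lemma on unions, and necessity in the first form (Theorem \ref{th_main}) is left with one application of the Oka--Weil theorem. The formula also proves the second form (Theorem \ref{th_second}) directly. That form, which \cite{zajac} deduces from the first, turns out to need neither the Oka--Weil theorem nor the holomorphic convexity of $\Omega$.

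Several ingredients are borrowed. Sufficiency in Theorem \ref{th_main} is the usual Birkhoff-type argument, and we prove it, and pass to the hereditary statements, as in \cite{zajac}. Proposition \ref{prop_nec} adapts the argument for the necessary conditions in \cite[Proposition 3.1]{zajac}. The few lines showing that $L$ is holomorphically convex follow the classical reasoning for Runge domains. The convexity of $K\cup L$ is an instance of Kallin's separation lemma \cite{kallin,depaepe}, whose usual proof also composes the separating function with polynomials. The cubic is the familiar one for lifting idempotents.

Section \ref{sect_hered} is not needed for the proof. It contains an application: an automorphism of $(\CC\setminus\{0\})\times\CC$ for which $C_\varphi$ is hypercyclic but not hereditarily hypercyclic. This answers \cite[Problem 5.4]{zajac}.

\section{Preliminaries}

Throughout, $\Omega$ is a connected, second countable complex manifold, $\varphi:\Omega\to\Omega$ is holomorphic, and $(n_l)_l$ is a strictly increasing sequence of positive integers. Compact sets denoted by $K$ or $L$ are non-empty. The seminorms $\|f\|_K=\max_K|f|$ make $\OO(\Omega)$ a separable Fr\'echet space.

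\begin{DEF}
A function $f\in\OO(\Omega)$ is \emph{universal} if the functions $f\circ\varphi^{[n_l]}$, $l\geq1$, are dense in $\OO(\Omega)$. If such an $f$ exists, $C_\varphi$ is \emph{hypercyclic} w.r.t.\ $(n_l)_l$. If $C_\varphi$ is hypercyclic w.r.t.\ every subsequence of $(n_l)_l$, it is \emph{hereditarily hypercyclic} w.r.t.\ $(n_l)_l$. When no sequence is named, $n_l=l$.
\end{DEF}

The \emph{hull} of a compact set $K\subset\Omega$ is
$$\widehat K=\{p\in\Omega: |g(p)|\leq\|g\|_K\text{ for all }g\in\OO(\Omega)\},$$
and $K$ is \emph{$\Omega$-convex} if $\widehat K=K$. Two compact sets $K,L\subset\Omega$ are \emph{separable} if, for some $F\in\OO(\Omega)$, the hulls of $F(K)$ and $F(L)$ in $\CC$ are disjoint. A domain $U\subset\Omega$ is \emph{Runge} if $\OO(\Omega)|_U$ is dense in $\OO(U)$.

On a Stein manifold, holomorphic functions separate points and every $\widehat K$ is compact and $\Omega$-convex. We quote two theorems from several complex variables; see \cite[Corollary 5.2.9]{hormander} and \cite[Chapter I, \S2]{range}.

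\begin{THE}[Oka--Weil]
If $K$ is an $\Omega$-convex compact subset of a Stein manifold $\Omega$, then any function holomorphic near $K$ is a uniform limit on $K$ of elements of $\OO(\Omega)$.
\end{THE}

\begin{THE}\label{th_inj}
An injective holomorphic map between complex manifolds of the same dimension has open image and holomorphic inverse.
\end{THE}

The first of our two lemmas is the standard Baire argument (cf.\ \cite[Theorem 1]{ge}).

\begin{LEM}\label{lem_baire}
Suppose that for all $g,h\in\OO(\Omega)$, compact $K\subset\Omega$ and $\epsilon>0$ there are $l$ and $u\in\OO(\Omega)$ with
\begin{equation}\label{T}\tag{T}
\|u-g\|_K<\epsilon,\qquad \|u\circ\varphi^{[n_l]}-h\|_K<\epsilon.
\end{equation}
Then $C_\varphi$ is hypercyclic w.r.t.\ $(n_l)_l$.
\end{LEM}

\begin{proof}
For each non-empty open $V\subset\OO(\Omega)$, the open set $\{u: u\circ\varphi^{[n_l]}\in V\text{ for some }l\}$ is dense by \eqref{T}. Let $V$ run through a countable base. By Baire's theorem these sets have a common element, and it is universal.
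\end{proof}

\begin{LEM}\label{lem_cutoff}
Let $K,L\subset\Omega$ be compact, and let $f\in\OO(\Omega)$ satisfy $\|f\|_K\leq\frac14$ and $\|f-1\|_L\leq\frac14$. Then there are $e_k\in\OO(\Omega)$ tending uniformly to $0$ on $K$ and to $1$ on $L$.
\end{LEM}

\begin{proof}
Let $P(t)=3t^2-2t^3$. On the disc $|t|\leq\frac14$ we have $|P(t)|\leq\frac78|t|$, so the iterates $P^{[k]}$ tend uniformly to $0$ there. Since $P(1-t)=1-P(t)$, they tend uniformly to $1$ on the disc $|t-1|\leq\frac14$. Take $e_k=P^{[k]}\circ f$.
\end{proof}

\section{General results}\label{sect_general}

We first record what a single universal function provides.

\begin{PROP}\label{prop_nec}
Assume that $\OO(\Omega)$ separates points and that $C_\varphi$ is hypercyclic w.r.t.\ $(n_l)_l$. Then:
\begin{enumerate}
\item[\rm(a)] For each $n$ the functions $g\circ\varphi^{[n]}$, $g\in\OO(\Omega)$, are dense in $\OO(\Omega)$, and $\varphi$ is injective.
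\item[\rm(b)] For each compact $K\subset\Omega$ there are $l$ and $f\in\OO(\Omega)$ such that $|f|\leq\frac14$ on $K$ and $|f-1|\leq\frac14$ on $\varphi^{[n_l]}(K)$.
\end{enumerate}
\end{PROP}

\begin{proof}
Let $f$ be universal.

(a) All but finitely many of the functions $f\circ\varphi^{[n_l]}$ have the form $g\circ\varphi^{[n]}$, and a dense subset of $\OO(\Omega)$ stays dense when finitely many elements are removed. If $\varphi(p)=\varphi(q)$, then all functions $g\circ\varphi$, and by density all holomorphic functions, agree at $p$ and $q$. Hence $p=q$.

(b) Non-zero multiples of $f$ are universal, so we may assume that $\|f\|_K\leq\frac14$. Now choose $l$ with $\|f\circ\varphi^{[n_l]}-1\|_K\leq\frac14$.
\end{proof}

\begin{THE}[{\cite[Theorem 3.4]{zajac}}]\label{th_main}
Let $\Omega$ be a connected Stein manifold. For a compact set $K\subset\Omega$ and an index $l$, consider the condition
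\begin{equation}\label{C}\tag{C}
K\cap\varphi^{[n_l]}(K)=\varnothing\quad\text{and}\quad K\cup\varphi^{[n_l]}(K)\text{ is $\Omega$-convex.}
\end{equation}
\begin{enumerate}
\item[\rm(1)] $C_\varphi$ is hypercyclic w.r.t.\ $(n_l)_l$ if and only if $\varphi$ is injective and each $\Omega$-convex compact $K$ satisfies \eqref{C} for some $l$.
\item[\rm(2)] $C_\varphi$ is hereditarily hypercyclic w.r.t.\ $(n_l)_l$ if and only if $\varphi$ is injective and each $\Omega$-convex compact $K$ satisfies \eqref{C} for all large $l$.
\end{enumerate}
\end{THE}

\begin{proof}
\emph{Necessity in} (1). By Proposition \ref{prop_nec}(a), $\varphi$ is injective. Given an $\Omega$-convex compact $K$, take $l$ and $f$ from Proposition \ref{prop_nec}(b), and put $\psi=\varphi^{[n_l]}$ and $L=\psi(K)$. The bounds on $f$ show that $K\cap L=\varnothing$.

We check that $L$ is $\Omega$-convex. For $q\in\Omega\setminus K$, the set of $h\in\OO(\Omega)$ with $|h(q)|>\|h\|_K$ is open and non-empty. By Proposition \ref{prop_nec}(a) it contains some $g\circ\psi$, and so $\psi(q)\notin\widehat L$. Thus $E=\widehat L\setminus L$ equals $\widehat L\setminus\psi(\Omega)$, which is compact by Theorem \ref{th_inj}. Apply the Oka--Weil theorem on $\widehat L$ to the function equal to $0$ near $L$ and to $1$ near $E$. We get $v\in\OO(\Omega)$ with $|v|<\frac12$ on $L$ and $|v|>\frac12$ on $E$. As $E\subset\widehat L$, this forces $E=\varnothing$.

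Now let $p\in\Omega\setminus(K\cup L)$. Since $K$ and $L$ are $\Omega$-convex, there are $a,b\in\OO(\Omega)$ with $a(p)=b(p)=1$, $\|a\|_K<1$ and $\|b\|_L<1$. With $e_k$ from Lemma \ref{lem_cutoff}, the functions
\begin{equation}\label{G}\tag{G}
u_k=(1-e_k)\,a+e_k\,b
\end{equation}
tend uniformly to $a$ on $K$ and to $b$ on $L$, so $\|u_k\|_{K\cup L}<1$ for large $k$. But $u_k(p)=1$, whatever the value of $e_k(p)$. Hence $p$ is outside the hull of $K\cup L$, and \eqref{C} holds.

\emph{Sufficiency in} (1). Let $g,h,K,\epsilon$ be as in Lemma \ref{lem_baire}. Replacing $K$ by $\widehat K$, we may assume that $K$ is $\Omega$-convex. Choose $l$ satisfying \eqref{C} and put $\psi=\varphi^{[n_l]}$. By Theorem \ref{th_inj}, the function equal to $g$ near $K$ and to $h\circ\psi^{-1}$ near $\psi(K)$ is holomorphic near $K\cup\psi(K)$. The Oka--Weil theorem gives $u\in\OO(\Omega)$ within $\epsilon$ of it on this set, which is \eqref{T}.

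Part (2) is part (1) applied to every subsequence, because a set of indices meets every infinite set of indices exactly when it contains all large ones.
\end{proof}

The second form has a proof independent of the first, and $\Omega$ need not be Stein.

\begin{THE}\label{th_second}
Assume that $\OO(\Omega)$ separates points. Then $C_\varphi$ is hypercyclic (resp.\ hereditarily hypercyclic) w.r.t.\ $(n_l)_l$ if and only if $\varphi$ is injective with Runge image and, for each compact $K\subset\Omega$, the sets $K$ and $\varphi^{[n_l]}(K)$ are separable for some $l$ (resp.\ for all large $l$).
\end{THE}

Separability passes to compact subsets, so on a Stein manifold it is enough to test $\Omega$-convex sets $K$. In that case the statement is \cite[Theorem 3.5]{zajac}.

\begin{proof}
As above, only hypercyclicity has to be treated. If $\varphi$ is injective, composition with $\varphi$ is an isomorphism of $\OO(\varphi(\Omega))$ onto $\OO(\Omega)$ by Theorem \ref{th_inj}. So $\varphi(\Omega)$ is Runge exactly when $C_\varphi$ has dense range. Necessity now follows from Proposition \ref{prop_nec}, since a closed disc is its own hull in $\CC$.

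For sufficiency, let $g,h,K,\epsilon$ be as in Lemma \ref{lem_baire}. Choose $\psi=\varphi^{[n_l]}$ and $F\in\OO(\Omega)$ such that the hulls $A$ of $F(K)$ and $B$ of $F(\psi(K))$ are disjoint. The open sets $\CC\setminus A$ and $\CC\setminus B$ cover $\CC$ and are connected by the maximum principle. Hence $\CC\setminus(A\cup B)$ is connected, by the Mayer--Vietoris sequence and $H_1(\CC)=0$. Runge's theorem therefore gives polynomials $P_k$ tending uniformly to $0$ on $A$ and to $1$ on $B$. The operator $C_\varphi$ has dense range, and so do its powers; pick $b\in\OO(\Omega)$ with $\|b\circ\psi-h\|_K<\epsilon$. With $a=g$ and $e_k=P_k\circ F$, the function \eqref{G} satisfies \eqref{T} for large $k$.
\end{proof}

\section{Hereditary hypercyclicity}\label{sect_hered}

Zaj\k{a}c \cite[Theorem 5.3]{zajac} showed that a hypercyclic $C_\varphi$ is hereditarily hypercyclic when the Carath\'eodory balls of the Stein manifold $\Omega$ are relatively compact, and asked whether this can fail on other Stein manifolds. It can. The map below is a lacunary skew product over a Liouville rotation, a construction long used in ergodic theory (see e.g.\ \cite{furstenberg}).

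\begin{EX}
Let $\Omega=(\CC\setminus\{0\})\times\CC$. Put $q_1=2$, $q_{j+1}=2^{q_j^2}$ and $\lambda=\exp(2\pi i\sum_j1/q_j)$. Since $2q_j$ divides $q_{j+1}$,
\begin{equation}\label{L}\tag{L}
|\lambda^s-1|\leq 4\pi s/q_{k+1}\quad\text{for every positive multiple $s$ of $q_k$.}
\end{equation}
Define
$$h_n(z)=\sum_{j\geq1}(\lambda^{nq_j}-1)(jz)^{q_j},\qquad \varphi(z,w)=(\lambda z,\,w+h_1(z)).$$
Fix $R\geq1$ and let $\delta_j=4\pi q_j^2\,(jR/2^{q_j})^{q_j}$, so that $\sum_j j\delta_j<\infty$. By \eqref{L}, the $j$-th term of $h_n$ is bounded by $\delta_j$ on $|z|\leq R$ whenever $q_j\geq n$. As $R$ is arbitrary, each $h_n$ is entire and $\varphi$ is an automorphism of $\Omega$. From $h_1(\lambda^nz)=h_{n+1}(z)-h_n(z)$ we get
$$\varphi^{[n]}(z,w)=(\lambda^nz,\,w+h_n(z)).$$

\emph{$C_\varphi$ is not hereditarily hypercyclic.} By \eqref{L} with $s=q_kq_j$, each term of $h_{q_k}$ with $j\leq k$ is bounded by $\delta_k$ on $|z|\leq R$. So $|h_{q_k}|\leq k\delta_k+\sum_{j>k}\delta_j\to0$ there. Also $\lambda^{q_k}\to1$. Thus $f\circ\varphi^{[q_k]}\to f$ for every $f\in\OO(\Omega)$, and $C_\varphi$ is not hypercyclic w.r.t.\ $(q_k)_k$.

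\emph{$C_\varphi$ is hypercyclic.} Put $n_k=q_{k+1}/(2q_k)$. Modulo integers, $n_kq_k\sum_j1/q_j$ differs from $\frac12$ by at most $q_{k+1}/q_{k+2}$, so $\lambda^{n_kq_k}\to-1$. Let $1/R\leq|z|\leq R$ and $k\geq R$. Then $|kz|\geq1$, and $|jz|^{q_j}\leq|kz|^{q_k-2}$ for $j<k$. Since $q_j\geq n_k$ for $j>k$, we obtain
$$\left|\frac{h_{n_k}(z)}{(kz)^{q_k}}-(\lambda^{n_kq_k}-1)\right|\leq\frac{2R^2}{k}+\sum_{j>k}\delta_j\longrightarrow0.$$
Consequently, locally uniformly on $\Omega$,
$$F_k(z,w):=\frac{w}{2(kz)^{q_k}}\longrightarrow0,\qquad F_k\circ\varphi^{[n_k]}(z,w)=\frac{w+h_{n_k}(z)}{2\lambda^{n_kq_k}(kz)^{q_k}}\longrightarrow1.$$
For each compact $K\subset\Omega$ the sets $K$ and $\varphi^{[n_k]}(K)$ are therefore separable when $k$ is large, and Theorem \ref{th_second} applies.
\end{EX}

\end{document}
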